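\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Convex hulls of closed curves]{Energy and convex hull volume of closed curves in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schoenberg's isoperimetric inequality bounds the volume of the convex hull of a closed curve in $\R^{2n}$, provided that no hyperplane meets the curve more than $2n$ times. We prove a sharp inequality for all closed curves in $\R^{2n}$, with length replaced by the $L^2$ norm of the derivative of order $m\geq n$. Equality characterizes a trigonometric moment curve. The order needed is linear in the dimension, since the inequality fails for $m\leq n/50$. In $\R^4$ the result is a sharp bound for the volume in terms of length and bending energy. The proof combines the Alexandrov--Fenchel inequality with an invariance of the Dirichlet energy on cyclic polytopes.
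\end{abstract}

\maketitle

\section{Introduction}
The problem of maximizing the volume of the convex hull of a curve goes back to Bonnesen and Fenchel \cite{BF}. Above dimension two, the classical sharp results all assume a convexity or symmetry condition which prescribes the structure of the hull (see Note \ref{note:history}). For a closed curve $f\colon\R/2\pi\Z\to\R^{2n}$, let $V(f)$ be the volume of its convex hull. The principal result of this kind is Schoenberg's inequality \cite{schoenberg}:
\begin{equation}\label{eq:schoenberg}
V(f)\leq\frac{L^{2n}}{(2\pi n)^n\,(2n)!\,n!},
\end{equation}
where $L$ is the length of $f$, and $f$ is \emph{convex}, i.e., meets each hyperplane at most $2n$ times. Convexity enters in a similar way in the work of Ghomi and Howard \cite{GH}, who sweep the region inside a curve by its antipodal chords and so recover \eqref{eq:schoenberg} for convex planar curves. We will sweep by inscribed simplices instead, and obtain a sharp inequality with no condition on the shape of $f$. For a positive integer $m$, define the \emph{energy of order $m$} of $f$ by
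$$
E_m(f):=\int_0^{2\pi}\|f^{(m)}(t)\|^2\,dt,
$$
and let $\Gamma_m$ be the trigonometric moment curve
$$
\Gamma_m(t):=\left(\cos t,\ \sin t,\ \frac{\cos 2t}{2^m},\ \frac{\sin 2t}{2^m},\ \dots,\ \frac{\cos nt}{n^m},\ \frac{\sin nt}{n^m}\right).
$$

\begin{thm}\label{thm:main}
Let $m\geq n\geq 2$, and $f\colon\R/2\pi\Z\to\R^{2n}$ be any nonconstant $\C^m$ map. Then
\begin{equation}\label{eq:main}
V(f)\leq\frac{E_m(f)^n}{n^n\,(2n)!\,(n!)^{2m-1}},
\end{equation}
with equality exactly when $f$ is the composition of $\Gamma_m$ with a similarity of $\R^{2n}$. On the other hand, if $1\leq m\leq n/50$, then \eqref{eq:main} fails for some real analytic closed curve.
\end{thm}

When $f$ has constant speed, $E_1(f)=L^2/(2\pi)$, so \eqref{eq:main} with $m=1$ is \eqref{eq:schoenberg}. Thus the convexity hypothesis in Schoenberg's theorem may be exchanged for $n$ derivatives, and this number is optimal up to a constant factor. In $\R^4$ the exchange has a simple geometric form. A curve of constant speed and curvature $\kappa$ has $E_2(f)=(L/2\pi)^3\int\kappa^2ds$. Hence every closed $\C^2$ immersed curve in $\R^4$ satisfies
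$$
V\leq\frac1{768}\left(\frac{L}{2\pi}\right)^6\left(\int\kappa^2\,ds\right)^2,
$$
with equality exactly for the curves similar to $(\cos t,\sin t,\frac14\cos 2t,\frac14\sin 2t)$. For $m=n=1$ our proof of \eqref{eq:main} remains valid, and gives the isoperimetric inequality $V\leq L^2/(4\pi)$ for the convex hull of an arbitrary closed planar curve. We do not settle the range $n/50<m<n$. In particular, the original problem of maximizing $V$ among all closed curves of given length is not solved here.

The idea of the proof is to compare $f$ with $\Gamma_m$ through the convex hull of the curve $(\Gamma_m,f)$ in $\R^{4n}$. In Section \ref{sec:mixed} the Alexandrov--Fenchel inequality bounds $V(f)$ by gradients of concave functions on the hull of $\Gamma_m$. These functions are piecewise linear on triangulations which depend on $f$, and over which we have no control. The key fact, proved in Section \ref{sec:flip}, is that their Dirichlet energy does not depend on the triangulation. We compute this energy exactly in Section \ref{sec:compute}, and deduce \eqref{eq:main} in Section \ref{sec:proof} by comparing Fourier multipliers. The examples for $m\leq n/50$ are given in Section \ref{sec:example}.

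\begin{note}[Regularity and affine form of Theorem \ref{thm:main}]
The proof only requires that $f$ lie in the Sobolev space $H^m$. Further, applying \eqref{eq:main} to the volume preserving linear images of $f$ and optimizing gives
$$
V(f)\leq\frac{2^n}{(2n)!\,(n!)^{2m-1}}\,\det\left(\int_0^{2\pi}f^{(m)}\otimes f^{(m)}\,dt\right)^{1/2},\qquad m\geq n,
$$
with equality for all affine images of $\Gamma_m$.
\end{note}

\begin{note}[Earlier work]\label{note:history}
Egerv\'ary \cite{egervary} solved the volume problem for convex arcs in $\R^3$, and Nudel'man \cite{nudelman} for convex arcs in all dimensions. Closed curves in $\R^3$ were treated by Melzak \cite{melzak} under symmetry assumptions, and by Bohr, Markvorsen and Raffaelli \cite{BMR} when they have four vertices and lie on the boundary of their hull. See Zalgaller \cite{zalgaller} for a survey, and \cite{ALM} for extensions of Schoenberg's volume formula. Tilli \cite{tilli} obtained bounds for arbitrary connected sets, which are sharp in the plane. Our use of Fourier series follows Hurwitz \cite{hurwitz} and Schoenberg. For $n=1$, Lemma \ref{lem:flip} is the cocircular case of Rippa's comparison formula for the Dirichlet energy \cite{rippa}. The effect of a flip on this energy in higher dimensions was considered by Musin \cite{musin}. The integration of determinants in Lemma \ref{lem:moments} is a device of Schoenberg \cite{schoenberg} and de Bruijn \cite{debruijn}.
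\end{note}

\section{A Mixed Volume Lemma}\label{sec:mixed}
We begin with a comparison between two convex hulls which is valid in every dimension $d\geq2$. The facts about mixed volumes and area measures used here are in \cite[Chaps. 4, 5, 7]{schneider}. Let $B\subset\R^d$ be the unit ball and $\omega:=\vol(B)$, so that $\S^{d-1}$ has area $d\omega$.

\begin{lem}\label{lem:AF}
Let $x_1,\dots,x_N$ be the vertices of a simplicial $d$-polytope $D\subset\R^d$, and $K$ be the convex hull of any points $y_1,\dots,y_N\in\R^d$. For $u\in\S^{d-1}$, let $h_u\colon D\to\R$ be the least concave function with $h_u(x_\alpha)=\la y_\alpha,u\ra$ for all $\alpha$. Then
$$
\left(\frac{\vol(K)}{\vol(D)}\right)^{1/d}\leq\frac{1}{d\omega\vol(D)}\int_{\S^{d-1}}\int_D\|\nabla h_u(x)\|\,dx\,du.
$$
\end{lem}

\begin{proof}
Let $C\subset\R^d\times\R^d$ be the convex hull of the points $(x_\alpha,y_\alpha)$. Its two projections are $D$ and $K$, and its fiber $C_x$ over $x\in D$ has support function $u\mapsto h_u(x)$. Since $D$ is simplicial, $C_x$ is a single point when $x\in\partial D$. Set $B_1:=B\times\{0\}$ and $B_2:=\{0\}\times B$. Let $v_j$ be $\binom{2d}{d}$ times the mixed volume of $d$ copies of $C$, $j$ copies of $B_1$, and $d-j$ copies of $B_2$. The Alexandrov--Fenchel inequalities $v_j^2\geq v_{j-1}v_{j+1}$ yield
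\begin{equation}\label{eq:AF}
v_1^d\geq v_0^{d-1}v_d.
\end{equation}
This deduction is immediate for convex sets with interior points, and \eqref{eq:AF} extends to all compact convex sets by continuity.

Now $v_0$ is the coefficient of $r^d$ in $\vol(C+rB_2)=\int_D\vol(C_x+rB)\,dx$. Thus $v_0=\omega\vol(D)$, and similarly $v_d=\omega\vol(K)$. So it remains to show that
\begin{equation}\label{eq:v1}
v_1=\int_D\int_{\S^{d-1}}\|\nabla h_u(x)\|\,du\,dx.
\end{equation}
For $r>0$, let $\nu=(\nu_1,\nu_2)$ be the outward unit normal of the convex body $M:=C+rB_2$. Then $v_1$ is the coefficient of $r^{d-1}$ in
\begin{equation}\label{eq:variation}
\frac{d}{d\tau}\Big|_{\tau=0^+}\vol(M+\tau B_1)=\int_{\partial M}\|\nu_1\|.
\end{equation}
The part of $\partial M$ over $\partial D$ contributes a constant multiple of $r^d$, because there $\|\nu_1\|=1$ and the fibers are balls of radius $r$.

For $x$ in the interior of $D$, let $g(x,u)$ be the least norm of a supergradient of $h_u$ at $x$. This function is bounded, and equals $\|\nabla h_u(x)\|$ almost everywhere. Suppose that $(x,y)\in\partial M$ has a unique normal. Then $\nu_2\neq0$, and $u:=\nu_2/\|\nu_2\|$ is the normal of $C_x+rB$ at $y$. A vector $(-p,u)$ is normal to $M$ at $(x,y)$ if and only if $p$ is a supergradient of $h_u$ at $x$. Hence $\|\nu_1\|=g(x,u)\|\nu_2\|$. The projection $\partial M\to D$ has Jacobian $\|\nu_2\|$. So, by the coarea formula, the rest of \eqref{eq:variation} is
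$$
\int_D\int_{\S^{d-1}}g(x,u)\,dS_{C_x+rB}(u)\,dx,
$$
where $S$ denotes the surface area measure. By the local Steiner formula, $S_{C_x+rB}$ is a polynomial in $r$ with leading term $r^{d-1}du$. This gives \eqref{eq:v1}.
\end{proof}

\section{Invariance of the Dirichlet Energy}\label{sec:flip}
In this section and the next, $m,n\geq1$ are arbitrary, and $\Gamma:=\Gamma_m$. Let $\T$ be the space of trigonometric polynomials $p(t)=\sum_{|j|\leq n}\hat p(j)e^{ijt}$. Affine functions $\ell$ on $\R^{2n}$ correspond to the elements $p=\ell\circ\Gamma$ of $\T$, and
\begin{equation}\label{eq:grad}
\|\nabla\ell\|^2=2\sum_{j=1}^nj^{2m}\left(|\hat p(j)|^2+|\hat p(-j)|^2\right).
\end{equation}
Set $s(t):=2\sin(t/2)$. By Vandermonde's formula,
\begin{equation}\label{eq:vandermonde}
\det\left(e^{ijt_\alpha}\right)_{|j|\leq n,\ 0\leq\alpha\leq2n}=\epsilon\prod_{\alpha<\beta}s(t_\beta-t_\alpha),
\end{equation}
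where $\epsilon$ is a constant of modulus one. Thus any $2n+1$ distinct points of $\Gamma$ span a simplex, with volume proportional to the modulus of \eqref{eq:vandermonde}. Further, $\Gamma$ lies on a sphere. So if $\Omega\subset\R/2\pi\Z$ is a finite set with more than $2n$ points, then $\conv\Gamma(\Omega)$ is a simplicial polytope, known as a cyclic polytope, with vertex set $\Gamma(\Omega)$.

A triangulation with these vertices is \emph{regular} if its simplices are the maximal domains of linearity of a concave function. We need two standard facts; see \cite[Chap. 7]{GKZ} or \cite[Chaps. 2, 5]{DRS}. First, the least concave extension of any function on the vertices is affine on each simplex of some regular triangulation. Second, any two regular triangulations are connected by a sequence of flips. As our points are in general position, a \emph{flip} exchanges the two triangulations of the convex hull of some $2n+2$ of them, and leaves all other simplices in place.

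\begin{lem}\label{lem:flip}
Let $\xi\colon\Omega\to\R$. For a regular triangulation $T$ of $\conv\Gamma(\Omega)$, let $\xi_T$ be the function which is affine on each simplex of $T$ and satisfies $\xi_T\circ\Gamma=\xi$ on $\Omega$. Then $\int\|\nabla\xi_T\|^2$ does not depend on $T$.
\end{lem}

\begin{proof}
It is enough to consider one flip, with nodes $t_0,\dots,t_{2n+1}$. Set
$$
P(t):=\prod_\alpha s(t-t_\alpha),\qquad w_\alpha:=\frac1{P'(t_\alpha)},\qquad g_\alpha(t):=P(t)\cot\frac{t-t_\alpha}2.
$$
Then $P$ and $g_\alpha$ are real trigonometric polynomials of degree $n+1$, the differences $g_\alpha-g_\beta$ lie in $\T$, and $t_\alpha$ is the only node where $g_\alpha$ does not vanish. For $p\in\T$, the functions $p(z)/P(z)$ and $\cot((t-z)/2)/P(z)$ tend to zero as $|\im z|\to\infty$. Summing their residues in a period strip, we obtain
\begin{equation}\label{eq:residues}
\sum_\alpha w_\alpha p(t_\alpha)=0,\qquad\text{and}\qquad\sum_\alpha w_\alpha g_\alpha(t)=2.
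\end{equation}
In particular $\sum w_\alpha=0$, and $(w_\alpha)$ is the affine dependence among the points $\Gamma(t_\alpha)$. Let $\Delta_\alpha$ be the simplex which omits $\Gamma(t_\alpha)$. Then the two triangulations are $\{\Delta_\alpha: w_\alpha>0\}$ and $\{\Delta_\alpha: w_\alpha<0\}$. Moreover, $\vol(\Delta_\alpha)$ is proportional to $|w_\alpha|$ by \eqref{eq:vandermonde}. Let $p_\alpha\in\T$ interpolate $\xi$ at the nodes other than $t_\alpha$. In view of \eqref{eq:grad}, it suffices to show that
\begin{equation}\label{eq:flipgoal}
\sum_\alpha w_\alpha|\hat p_\alpha(j)|^2=0,\qquad j\neq0.
\end{equation}

The identity $\cot a\cot b=\cot(a-b)(\cot b-\cot a)-1$ and \eqref{eq:residues} give
$$
\sum_\alpha w_\alpha\, g_\alpha(t)g_\alpha(t-\theta)=2\cot\frac\theta2\,\big(P(t)-P(t-\theta)\big).
$$
The right hand side has mean zero in $t$. Thus $\sum_\alpha w_\alpha\sum_j|\hat g_\alpha(j)|^2e^{ij\theta}$ vanishes identically in $\theta$. Together with \eqref{eq:residues}, this shows that for $j\neq0$,
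\begin{equation}\label{eq:three}
\sum_\alpha w_\alpha=\sum_\alpha w_\alpha\hat g_\alpha(j)=\sum_\alpha w_\alpha|\hat g_\alpha(j)|^2=0.
\end{equation}
Finally choose $c\in\R$ so that $p_0+cg_0$ agrees with $\xi$ at $t_0$, and therefore at all the nodes. Then $p_\alpha=(p_0+cg_0)-cg_\alpha$, and \eqref{eq:flipgoal} follows from \eqref{eq:three} by expanding the square.
\end{proof}

\section{Computation of the Dirichlet Energy}\label{sec:compute}
Let $\Omega_N$ consist of the multiples of $2\pi/N$, and $D_N:=\conv\Gamma(\Omega_N)$. By Lemma \ref{lem:flip},
$$
Q_N(\xi):=\frac1{\vol(D_N)}\int_{D_N}\|\nabla\xi_T\|^2
$$
is a quadratic form which does not depend on $T$. We extend it to a Hermitian form on complex valued functions. The shift $t\mapsto t+2\pi/N$ is induced by an isometry of $D_N$, and so preserves $Q_N$. Consequently, if $\xi$ is a trigonometric polynomial of degree less than $N/2$, then
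\begin{equation}\label{eq:diagonal}
Q_N(\xi)=\sum_k Q_N(e^{i|k|t})\,|\hat\xi(k)|^2.
\end{equation}
We will find the limits of these coefficients as $N\to\infty$.

\subsection{Passage to the limit}
Let $T$ be the cone from $\Gamma(0)$ over the facets of $D_N$ which do not contain it. This triangulation is regular, as one sees by raising the vertex $\Gamma(0)$ alone. By Gale's evenness condition \cite{gale}, the facets of $D_N$ correspond to the unions of $n$ disjoint pairs of consecutive points of $\Omega_N$. So the simplices of $T$ have nodes
$$
0,\ t_1,\ t_1+2\pi/N,\ \dots,\ t_n,\ t_n+2\pi/N.
$$
By \eqref{eq:vandermonde}, their volumes are proportional to $W+O(1/N)$, where
$$
W:=U^2,\qquad U:=\prod_{\alpha=1}^ns(t_\alpha)\prod_{1\leq\alpha<\beta\leq n}s(t_\alpha-t_\beta)^2.
$$
Let $Z_n$ be the mean of $W$ over the torus $(\R/2\pi\Z)^n$, and $\E$ denote the average over this torus with weight $W$.

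Put $z:=e^{it}$. For $k\geq0$, the element of $\T$ which interpolates $z^k$ at $2n+1$ nodes is $z^{-n}$ times the remainder of $z^{k+n}$ modulo the monic polynomial with those roots. Its coefficients are polynomials in the roots. Let $p_k\in\T$ be the interpolant which corresponds to
$$
R(z):=(z-1)\prod_{\alpha=1}^n(z-e^{it_\alpha})^2=\sum_{r=0}^{2n+1}e_rz^r.
$$
Thus $p_k$ agrees with $e^{ikt}$ at $0$, and to first order at each $t_\alpha$. By \eqref{eq:grad} and the convergence of Riemann sums,
\begin{equation}\label{eq:lambda}
\lim_{N\to\infty}Q_N(e^{ikt})=2\lambda_k,\qquad\lambda_k:=\sum_{j=1}^nj^{2m}S_j(k),
\end{equation}
where
$$
S_j(k):=\E\left(|\hat p_k(j)|^2+|\hat p_k(-j)|^2\right).
$$
If $k\leq n$, then $p_k=e^{ikt}$ and $\lambda_k=k^{2m}$. It remains to consider $k>n$.

\subsection{The frequency $k=n+1$}
We have $p_{n+1}=z^{n+1}-z^{-n}R(z)$. Also $|e_r|=|e_{2n+1-r}|$, since the roots of $R$ lie on the unit circle. Hence
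\begin{equation}\label{eq:pn1}
|\hat p_{n+1}(j)|=|e_{n+1-j}|,\qquad|\hat p_{n+1}(-j)|=|e_{n-j}|,\qquad 1\leq j\leq n.
\end{equation}

\begin{lem}\label{lem:moments}
For $n\geq0$ and $0\leq r\leq n$,
$$
Z_n=2^n(n!)^2,\qquad\text{and}\qquad\E|e_r|^2=(n+1)\sum_{l=n+1-r}^{n+1}\frac1l.
$$
\end{lem}

\begin{proof}
The case $n=0$ is trivial. Let $\phi_k(t):=e^{ikt}-1$. For distinct positive integers $k_1,\dots,k_n$, let $J(k_1,\dots,k_n)$ be the determinant with rows
$$
\big(\phi_k(t_1),\phi_k'(t_1),\dots,\phi_k(t_n),\phi_k'(t_n)\big),\qquad k=k_1,-k_1,\dots,k_n,-k_n.
$$
The mean of $\phi_k\phi_l'-\phi_l\phi_k'$ is $-2ik$ if $l=-k$, and zero otherwise. So Laplace expansion along the pairs of columns shows that the mean of $J$ over the torus is
\begin{equation}\label{eq:meanJ}
n!\,(-2i)^nk_1\cdots k_n.
\end{equation}
Letting the nodes in \eqref{eq:vandermonde} merge in pairs, we see that $J(1,\dots,n)$ is $W$ times a constant of modulus one. This gives the value of $Z_n$.

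Next replace $j$ by $n+1$ in the list $1,\dots,n$. At each $t_\alpha$, the function $\phi_{n+1}$ agrees to first order with $p_{n+1}-1=\sum_l\hat p_{n+1}(l)\phi_l$, and $\phi_{-n-1}$ agrees with its conjugate. So the replacement multiplies $J$ by $|\hat p_{n+1}(j)|^2-|\hat p_{n+1}(-j)|^2$. Now \eqref{eq:pn1} and \eqref{eq:meanJ} yield
$$
\E\left(|e_{n+1-j}|^2-|e_{n-j}|^2\right)=\frac{n+1}j.
$$
Since $|e_0|=1$, the second formula follows by summation.
\end{proof}

From \eqref{eq:pn1} and Lemma \ref{lem:moments} we conclude that
\begin{equation}\label{eq:Sn1}
S_j(n+1)=2+(n+1)\sigma_j,\qquad\text{where}\qquad\sigma_j:=\frac1j+2\sum_{l=j+1}^n\frac1l.
\end{equation}

\subsection{The higher frequencies}
The remaining values of $S_j$ are determined by \eqref{eq:Sn1}, as follows.

\begin{lem}\label{lem:S}
For $k>n$ and $1\leq j\leq n$,
$$
S_j(k)=2+\sigma_j\,(k^2-n^2-n).
$$
\end{lem}

\begin{proof}
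By \eqref{eq:Sn1}, it suffices to show that $S_j(k)-\sigma_jk^2$ is constant for $k>n$. Let $q(t):=\prod_{\alpha=1}^ns(t-t_\alpha)^2$. Let $q_\alpha$ and $U_\alpha$ be the products $q$ and $U$ with all factors involving $t_\alpha$ removed. For $1\leq\alpha\leq n$, define elements of $\T$ by
\begin{align*}
F_\alpha(t)&:=U_\alpha\,s(t)\,s(t-t_\alpha)\,q_\alpha(t),\\
G_\alpha(t)&:=F_\alpha(t)\Big(\frac12\cot\frac{t-t_\alpha}2-\frac12\cot\frac{t_\alpha}2-\sum_{\beta\neq0,\alpha}\cot\frac{t_\alpha-t_\beta}2\Big).
\end{align*}
Also set $t_0:=0$, $F_0:=0$, and $G_0(t):=Uq(t)/q(0)$. For distinct nodes, $F_\alpha/U$ and $G_\alpha/U$ form the Hermite basis: the former has derivative $1$ at $t_\alpha$ (for $\alpha\neq0$), the latter has value $1$ there, and all their other interpolation data vanish. So
$$
Up_{\pm k}=\sum_{\alpha=0}^ne^{\pm ikt_\alpha}(\pm ikF_\alpha+G_\alpha),
$$
where $p_{-k}$ is the interpolant of $e^{-ikt}$, which equals $\ol{p_k}$ for real nodes.

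Consider the symmetric bilinear form $[F,G]:=\hat F(j)\hat G(-j)+\hat F(-j)\hat G(j)$ on $\T$. Then $Z_nS_j(k)$ is the mean over the torus of
$$
W[p_k,p_{-k}]=\sum_{\alpha,\beta=0}^nI_{\alpha\beta},\qquad I_{\alpha\beta}:=e^{ik(t_\alpha-t_\beta)}\,[ikF_\alpha+G_\alpha,\,-ikF_\beta+G_\beta].
$$
The left hand side is a trigonometric polynomial in $t_1,\dots,t_n$. So we may take its mean along the lines $\im t_\alpha=\alpha$ instead. There every $I_{\alpha\beta}$ is nonsingular and $2\pi$-periodic in each variable, and we may integrate term by term.

We claim that for $\alpha\neq\beta$ the mean of $I_{\alpha\beta}$ does not depend on $k>n$. Suppose first that $\alpha\neq0$, and regard $I_{\alpha\beta}$ as a meromorphic function of $x:=t_\alpha$. As $|\im x|\to\infty$, the coefficients of $F_\alpha,G_\alpha$ are $O(e^{|\im x|/2})$, while those of $F_\beta,G_\beta$ are $O(e^{(n-1/2)|\im x|})$. Since $k>n$, it follows that $I_{\alpha\beta}\to0$ as $\im x\to+\infty$. Further, $G_\alpha$ has simple poles where $x$ meets another node, and $F_\beta,G_\beta$ vanish at all these points except $x=t_\beta$. So $t_\beta$ is the only possible pole of $I_{\alpha\beta}$ in a period strip. Moving the line of integration upward, we need only check that the residue there is independent of $k$.

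Let $\delta:=x-t_\beta$. If $\beta\neq0$, then
$$
I_{\alpha\beta}=e^{ik\delta}\Big[\Big(ik-\frac2\delta\Big)F_\alpha+H,\ -\Big(ik-\frac2\delta\Big)F_\beta+\widetilde H\Big],
$$
where $F_\alpha,F_\beta,H,\widetilde H$ are holomorphic at $\delta=0$ and independent of $k$. Since
$$
e^{ik\delta}\Big(ik-\frac2\delta\Big)^2=\frac4{\delta^2}+O(1),\qquad e^{ik\delta}\Big(ik-\frac2\delta\Big)=-\frac2\delta+O(1),
$$
the residue is independent of $k$. If $\beta=0$, then in the same way
$$
I_{\alpha0}=e^{ik\delta}\Big[\Big(ik-\frac1\delta\Big)F_\alpha+H,\ G_0\Big].
$$
Here $G_0$ has a simple pole, and $e^{ik\delta}(ik-1/\delta)=-1/\delta+O(\delta)$, so the conclusion is the same. Finally, $I_{0\beta}$ is obtained from $I_{\beta0}$ by changing the sign of $k$, and is treated by moving the line downward. This proves the claim.

On the diagonal, $I_{\alpha\alpha}=k^2[F_\alpha,F_\alpha]+[G_\alpha,G_\alpha]$. Thus $S_j(k)=\sigma k^2+\text{const}$, where $\sigma$ is $n/Z_n$ times the mean of $[F_1,F_1]$. As $[F_1,F_1]$ is entire, its mean may be computed on the real torus. Let $\widetilde R=\sum\tilde e_rz^r$ be the polynomial $R$ formed from $t_2,\dots,t_n$ only, with $\tilde e_{-1}:=0$. Up to a unimodular factor independent of $t$, the real function $F_1$ is $U_1z^{-n}(z-e^{it_1})\widetilde R(z)$. So
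$$
[F_1,F_1]=2U_1^2\,\big|\tilde e_{n-j-1}-e^{it_1}\tilde e_{n-j}\big|^2.
$$
Averaging over $t_1$ removes the cross term. Then Lemma \ref{lem:moments}, with $n-1$ in place of $n$, shows that the mean of $[F_1,F_1]$ is $2Z_{n-1}n\sigma_j$. Hence $\sigma=2n^2\sigma_jZ_{n-1}/Z_n=\sigma_j$.
\end{proof}

\section{Proof of \eqref{eq:main}}\label{sec:proof}
Suppose first that the components $f_1,\dots,f_{2n}$ of $f$ are trigonometric polynomials. Apply Lemma \ref{lem:AF}, with $d=2n$, to the points $\Gamma(t)$ and $f(t)$, $t\in\Omega_N$. Each $h_u$ is the piecewise affine extension of $\la f,u\ra$ over some regular triangulation. So the mean of $\|\nabla h_u\|^2$ over $D_N$ is $Q_N(\la f,u\ra)$. By the Cauchy--Schwarz inequality,
$$
\left(\frac{\vol(\conv f(\Omega_N))}{\vol(D_N)}\right)^{1/n}\leq\frac1{2n\omega}\int_{\S^{2n-1}}Q_N(\la f,u\ra)\,du=\frac1{2n}\sum_{l=1}^{2n}Q_N(f_l).
$$
Letting $N\to\infty$, and using \eqref{eq:diagonal} and \eqref{eq:lambda}, we obtain
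\begin{equation}\label{eq:multiplier}
\left(\frac{V(f)}{V(\Gamma_m)}\right)^{1/n}\leq\frac1n\sum_{k\in\Z}\lambda_{|k|}\,\|\hat f(k)\|^2.
\end{equation}
This extends to all $f\in H^1$, since their Fourier series converge uniformly. Recall that $\lambda_k=k^{2m}$ for $k\leq n$. When $m=n=1$, Lemma \ref{lem:S} gives $\lambda_k=k^2$ for all $k$. In higher dimensions we have:

\begin{lem}\label{lem:lambda}
If $m\geq n\geq2$ and $k>n$, then $\lambda_k<k^{2m}$.
\end{lem}

\begin{proof}
Since $\lambda_k/k^{2m}=\sum_j(j/k)^{2m}S_j(k)$ decreases in $m$, we may assume that $m=n$. If $n=2$, then $\sigma_1=2$, $\sigma_2=1/2$, and Lemma \ref{lem:S} gives
$$
\lambda_k=10k^2-26=k^4-(k^2-5)^2-1<k^4.
$$
So let $n\geq3$. For $k\geq n+2$ set $y:=k^2/(n+1)^2$. Then $y-1\geq2/(n+1)$, so $\binom n2(y-1)\geq1$, and
$$
\frac{S_j(k)}{S_j(n+1)}\leq\frac{k^2-n^2-n}{n+1}=1+(n+1)(y-1)\leq y^n.
$$
Thus it is enough to consider $k=n+1$. If $n=3$, then \eqref{eq:Sn1} gives
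$$
\lambda_4=\frac{38}3+2^6\,\frac{20}3+3^6\,\frac{10}3=\frac{8608}3<4^6.
$$
If $n\geq4$, write $j=n+1-l$. Then $\sigma_j\leq(2l-1)/j$, so that $S_j(n+1)\leq(2l+1)(n+1)/j$. Also $j/(n+1)\leq(n/(n+1))^l$ by Bernoulli's inequality. Hence
$$
\frac{\lambda_{n+1}}{(n+1)^{2n}}\leq\sum_{l=1}^\infty(2l+1)x^l=\frac{x(3-x)}{(1-x)^2},\qquad x:=\Big(\frac n{n+1}\Big)^{2n-1}.
$$
From $\log(1+1/n)\geq2/(2n+1)$ we get $x\leq e^{-14/9}<0.212$. So the last sum is less than $0.96$.
\end{proof}

Since $E_m(f)=2\pi\sum_kk^{2m}\|\hat f(k)\|^2$, Lemma \ref{lem:lambda} and \eqref{eq:multiplier} yield
\begin{equation}\label{eq:final}
V(f)\leq V(\Gamma_m)\left(\frac{E_m(f)}{2\pi n}\right)^n.
\end{equation}
This is \eqref{eq:main}, because
\begin{equation}\label{eq:VGamma}
V(\Gamma_m)=\frac{(2\pi)^n}{(2n)!\,(n!)^{2m-1}}
\end{equation}
by \cite{schoenberg}, or by \eqref{eq:volX} below.

If equality holds in \eqref{eq:final}, then $\hat f(k)=0$ for $|k|>n$, since the inequality in Lemma \ref{lem:lambda} is strict. So $f=\hat f(0)+A\Gamma_m$ for some matrix $A\neq0$. For such curves, $V(f)=|\det A|\,V(\Gamma_m)$ and $E_m(f)=\pi\operatorname{tr}(A^TA)$. Thus \eqref{eq:final} becomes the inequality between the arithmetic and geometric means of the eigenvalues of $A^TA$. It is an equality if and only if $A$ is a multiple of an orthogonal matrix. This proves the first part of Theorem \ref{thm:main}.

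\section{Failure of \eqref{eq:main} for Derivatives of Low Order}\label{sec:example}
Let $n\geq3$, and $f$ be the curve obtained from $\Gamma_m$ by replacing its last two components with
$$
\frac{\cos(n+1)t}{(n+1)^m},\qquad\frac{\sin(n+1)t}{(n+1)^m}.
$$
Then $E_m(f)=E_m(\Gamma_m)=2\pi n$. We will show that
\begin{equation}\label{eq:example}
\frac{V(f)}{V(\Gamma_m)}\geq\frac{25}{24}\Big(\frac n{n+1}\Big)^{2m}.
\end{equation}
If $m\leq n/50$, then $(1+1/n)^{2m}<e^{1/25}<25/24$, and so $f$ violates \eqref{eq:main}.

For a probability measure $\mu$ on the unit circle, set $c_k:=\int z^kd\mu$. Let $X,Y\subset\CC^n$ be the compact convex sets of all points $(c_1,\dots,c_{n-1},c_n)$ and $(c_1,\dots,c_{n-1},c_{n+1})$ respectively. These are the hulls of $\Gamma_m$ and $f$ with their coordinates rescaled, and \eqref{eq:example} says that $\vol(Y)\geq\frac{25}{24}\vol(X)$.

We use the Szeg\H{o} recursion and Verblunsky's theorem \cite[Chap. 1]{simon}. These state that, when $\mu$ has infinite support, its monic orthogonal polynomials satisfy
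$$
\Phi_{j+1}=z\Phi_j-a_j\Phi_j^*,\qquad\int|\Phi_j|^2d\mu=\rho_j:=\prod_{l<j}(1-|a_l|^2),
$$
where $\Phi_j^*(z):=z^j\ol{\Phi_j(1/\ol z)}$ and $|a_j|<1$, and that every sequence $a_0,a_1,\dots$ in the open unit disk occurs. Integrating the recursion gives
\begin{equation}\label{eq:szego}
\int z\Phi_j\,d\mu=\rho_ja_j.
\end{equation}
So $c_{j+1}-\rho_ja_j$ depends only on $a_0,\dots,a_{j-1}$. Thus $a_0,\dots,a_{n-1}$ are coordinates on the interior of $X$, with Jacobian $\prod_{j<n}\rho_j^2$. For fixed $a_0,\dots,a_{n-2}$, the fiber of $X$ is a disk of radius $\rho:=\rho_{n-1}$, and
\begin{equation}\label{eq:volX}
\vol(X)=\pi\prod_{l=0}^{n-2}\int_{|a_l|<1}(1-|a_l|^2)^{2(n-1-l)}=\frac{\pi^n}{1\cdot3\cdots(2n-1)}.
\end{equation}
Dividing by $(n!)^{2m}$ gives \eqref{eq:VGamma}.

Next we estimate the corresponding fiber of $Y$. Let $b_j$ be the coefficient of $z^{j-1}$ in $\Phi_j$, and $b:=b_{n-1}$. Since $\Phi_j(0)=-a_{j-1}$, the recursion yields
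\begin{equation}\label{eq:b}
b_{j+1}=b_j+a_j\ol{a_{j-1}},\qquad j\geq1.
\end{equation}
Further, $\int z\Phi_{n-1}^*d\mu=\int z^n\ol{\Phi_{n-1}}\,d\mu=-b_n\rho$, because $\Phi_n$ is orthogonal to $\Phi_{n-1}$. So \eqref{eq:szego} with $j=n$ reads $\int z^2\Phi_{n-1}d\mu+a_{n-1}b_n\rho=\rho_na_n$. Hence
$$
c_{n+1}=c+\rho\Big((1-|a_{n-1}|^2)\,a_n-2b\,a_{n-1}-\ol{a_{n-2}}\,a_{n-1}^2\Big),
$$
where $c$ depends only on $a_0,\dots,a_{n-2}$. As $Y$ is closed, we may let $a_{n-1}$ and $a_n$ range over the closed disk. Set $r:=\min\{|b|,1\}$, and take $a_n=\zeta$, $a_{n-1}=-re^{-i\arg b}\zeta$ with $|\zeta|=1$. It follows that the fiber of $Y$ contains the curve $c+\rho\psi(\zeta)$, where
$$
\psi(\zeta)=\psi_1\zeta+\psi_2\zeta^2,\qquad\psi_1=1-r^2+2r|b|\geq1+r^2,\qquad|\psi_2|\leq r^2.
$$
Since $\psi_1\geq2|\psi_2|$, the map $\psi$ is injective on the open unit disk. Its image has area $\pi(\psi_1^2+2|\psi_2|^2)$, and lies in the convex hull of its boundary values. So the fiber of $Y$ has area at least $\pi\rho^2(1+2r^2)$.

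Consequently $\vol(Y)/\vol(X)$ is at least the average of $1+2r^2$ with respect to the product density in \eqref{eq:volX}. Under this density the $a_l$ are independent and rotation invariant, and $|a_{n-2}|^2$, $|a_{n-3}|^2$ have means $1/4$, $1/6$ respectively. By \eqref{eq:b}, $b=b_{n-2}+a_{n-2}\ol{a_{n-3}}$, where $b_{n-2}$ does not depend on $a_{n-2}$. So $r\geq|a_{n-2}a_{n-3}|$ for at least one of the two values $\pm a_{n-2}$. The mean of $r^2$ is therefore at least $1/48$, which gives \eqref{eq:example} and completes the proof of Theorem \ref{thm:main}.

\end{document}
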